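\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\un}{\mathbf 1}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1}\par\nobreak\noindent}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf De Finetti's dividend problem:\\ Finitely and Infinitely Many Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X_t,\ t\ge0)$ be a Cram\'er--Lundberg process, possibly perturbed by a
Brownian motion, and let $N$ be the least number of bands of an optimal
dividend strategy. We show that $N$ can be infinite, for claim densities which
are $C^\infty$ and arbitrarily close to the exponential one. Without Brownian
part, every band partition of the half-line is optimal for some claim law.\\
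In the other direction, $N$ is finite for all piecewise analytic claim laws
and for the gamma, Weibull, lognormal and inverse Gaussian laws. It is finite
throughout a Denjoy--Carleman class if and only if the class is
quasi-analytic. It is unbounded over claim laws whose Laplace transform is
rational of degree three.
\end{abstract}

\noindent\textbf{Keywords:} optimal dividends, band strategy, ruin problem,
singular control, Volterra equation, unique continuation.

\noindent\textbf{AMS Subject classification:} 91G05, 93E20, 60G51, 45D05.

%=====================================================================
\section{Introduction}

\noindent{\bf 1.1} Let $(X_t,\ t\ge0)$ be the risk process
\begin{equation}
X_t=x+ct+\sigma W_t-\sum_{i=1}^{\Pi_t}Y_i ,
\end{equation}
where $x\ge0$, $\sigma\ge0$, $W$ is a standard Brownian motion, $\Pi$ is a
Poisson process of rate $\lambda$, and the claims $Y_i>0$ have distribution
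function $F$. All these are independent, and $c>\lambda\mathbb E(Y_1)$.

A dividend strategy is an adapted, non-decreasing, left-continuous process $L$,
with $L_0=0$, whose jumps do not exceed the surplus $U=X-L$. Let
$\tau=\inf\{t;\ U_t<0\}$ and $q>0$. De Finetti's problem \cite{dF} is to find
a strategy attaining
\begin{equation}
V(x):=\sup_L J_L(x),\qquad J_L(x):=\mathbb E\int_0^\tau e^{-qt}\,dL_t .
\end{equation}
An \emph{$n$-band strategy} is given by levels
$0\le a_1<b_1<a_2<\dots<a_n<b_n=\infty$. A surplus lying in $(a_i,b_i)$ is paid
down to $a_i$ at once, the surplus is reflected downwards at each barrier
$a_i$, and nothing is paid elsewhere. (If $\sigma>0$, the lump sum is also paid
at $b_i$.) We write
\[
N:=\inf\{n;\ \text{some $n$-band strategy is optimal for all }x\ge0\},
\qquad\inf\emptyset=\infty .
\]

If $\sigma=0$ and the claims are exponential, then $N=1$ (Gerber \cite{Ge}).
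Loeffen \cite{Lo} extended this to completely monotone L\'evy densities,
Kyprianou, Rivero and Song \cite{KRS} to log-convex densities, and Loeffen and
Renaud \cite{LR} to log-convex tails. Azcue and Muler \cite{AM1} found Erlang
claims with $N=2$. The largest value we know of is $4$, obtained numerically
by Albrecher and Garcia Flores \cite{AG}.

For a general claim law, the optimality of band strategies goes back to
\cite{Ge}; see \cite{AM1}, \cite{AM2}, \cite{Sc}, and \cite{APP} for spectrally
negative L\'evy processes. These theorems allow infinitely many bands. To our
knowledge it has remained open whether infinitely many can really be needed,
and whether $N$ is finite for the usual parametric claim laws. We answer both
questions.

\medskip
\noindent{\bf 1.2} In Section~\ref{sec:inf} we prove that for every $\sigma\ge0$
there is a model with $N=\infty$, whose claim density is a smooth and
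arbitrarily small perturbation of $e^{-x}$ (Theorem~\ref{thm:inf}). For
$\sigma=0$ we obtain a converse to the theorem of Gerber, Azcue and Muler:
each band partition that it allows does occur (Theorem~\ref{thm:all}).

The idea is the following. With $k=q+\lambda(1-F)$, the
Hamilton--Jacobi--Bellman equation reads
\begin{equation}\label{hjb}
\max\Big\{1-V',\ \frac{\sigma^2}2V''+cV'-k*dV\Big\}=0 .
\end{equation}
If $V$ and the second entry are prescribed, this is a linear Volterra equation
for $k$, and the only constraint is that $k$ decreases to a positive limit. For
$\sigma=0$, $c=1$, $k=e^{-x}$ and $V=1+x$, both entries vanish identically. We
perturb this degenerate solution, making either entry negative where we wish.
Choosing the solution first and the process afterwards is a known way to build
scale functions, see \cite{HK}.

\medskip
\noindent{\bf 1.3} In Section~\ref{sec:fin} we prove that $N<\infty$ under
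regularity assumptions on $F$ alone (Theorem~\ref{thm:fin}). An accumulation of
bands forces the function $k*dV-c$ to have an accumulation of zeros, so the
question is one of unique continuation. It is delicate when $F$ is singular at
$0$, as in the gamma and lognormal cases, because each band then creates a new
singularity. We handle this with a weighted estimate which is uniform in the
order of vanishing (Lemma~\ref{lem:carl}), in the manner of Carleman \cite{Ca}
and Hartman and Wintner \cite{HW}.

\medskip
\noindent{\bf 1.4} Section~\ref{sec:sharp} shows that Theorem~\ref{thm:fin} is
sharp in two respects. Quasi-analyticity is the exact threshold in the
Denjoy--Carleman scale (Theorem~\ref{thm:dc}). For rational Laplace transforms,
$N$ cannot be bounded in terms of the degree (Theorem~\ref{thm:three}).

%=====================================================================
\section{The value function and the number of bands}

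We set
\[
D:=\sigma^2/2,\qquad k(x):=q+\lambda\big(1-F(x)\big).
\]
Let $\varphi\ge0$ be continuous and non-decreasing on $[0,\infty)$. We extend it
by $0$ to the negative half-line, so $d\varphi$ has mass $\varphi(0)$ at $0$.
We associate with $\varphi$
\begin{equation}\label{uzs}
u:=\varphi'-1,\qquad z(x):=\int_{[0,x]}k(x-y)\,d\varphi(y)-c,\qquad
s:=z-Du'-cu .
\end{equation}
By Fubini's theorem,
\begin{equation}\label{gen}
-s=D\varphi''+c\varphi'-(\lambda+q)\varphi+\lambda\int\varphi(\cdot-y)\,dF(y),
\end{equation}
which is the generator of $X$, killed at rate $q$, applied to $\varphi$. We call
$\varphi$ a \emph{supersolution} if it grows at most linearly and $u\ge0$,
$s\ge0$ as distributions on $(0,\infty)$. The next lemma is classical.

\begin{lem}\label{lem:super}
Every supersolution satisfies $\varphi\ge V$.
\end{lem}

\pf{Lemma~\ref{lem:super}}
Let $\varphi_\delta(x)=\int\varphi(x+y)\theta(y)dy$, where $\theta$ is a smooth
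probability density with support in $(0,\delta)$. Then $\varphi_\delta$ is smooth
and non-negative on $\mathbb R$. On $[0,\infty)$ we have $\varphi_\delta'\ge1$,
and the right-hand side of (\ref{gen}) for $\varphi_\delta$ is non-positive.
It\^o's formula for $e^{-qt}\varphi_\delta(U_t)$, stopped at $\tau$, gives
$J_L\le\varphi_\delta$. We let $\delta\to0$.\fin

A \emph{band partition} is a partition $(A,B,C)$ of $[0,\infty)$ in which $A$ is
compact and non-empty, $B$ is open and contains $(\max A,\infty)$, and each
component of $B$ has its left endpoint in $A$. An $n$-band strategy corresponds
to $A=\{a_1,\dots,a_n\}$, $B=\bigcup(a_i,b_i)$. If $\sigma=0$, any band
partition defines a strategy. Between two claims, a surplus in $B$ is paid down
to the nearest point of $A$ below it; a surplus in $C$ grows until it reaches
$A$; a surplus in $A$ stays there, the premium being paid out.

\begin{prop}\label{prop:hjb}
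$V$ is a locally Lipschitz supersolution. The associated function $u$ has
bounded support, and $us=0$ a.e. Moreover:
\begin{enumerate}
\item[(i)] if $\sigma=0$, then $z\ge0$ and there is a band partition such that
\begin{equation}\label{part}
A=\{z=0\},\qquad u=0\ \text{ a.e.\ on }B,\qquad u=z/c\ \text{ a.e.\ on }A\cup C;
\end{equation}
\item[(ii)] if $\sigma>0$, then $V(0)=0$ and $u$ is Lipschitz.
\end{enumerate}
\end{prop}

For $\sigma=0$ this is the theorem of Azcue and Muler (\cite{AM1}, and
\cite{AM2}, Chapter~5). We call the partition in (i) the \emph{optimal
partition}. We include a proof for $\sigma>0$.

\medskip
\pf{Proposition~\ref{prop:hjb} when $\sigma>0$}
1. Since $L_t\le\sup_{r\le t}X_r$ before ruin, $V(x)-x$ is bounded. Since $\tau$
is at most the ruin time of $X$, the same inequality gives $V(0+)=V(0)=0$.
Paying $y$ at once gives $V(x+y)\ge V(x)+y$. Waiting until $X$ reaches $x+y$
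shows that $V$ is continuous. Waiting until time $t$ gives
\[
V(x)\ge e^{-qt}\,\mathbb E\big(V(X_t);\ \inf_{r\le t}X_r\ge0\big).
\]
We integrate against a non-negative test function, divide by $t$ and let
$t\to0$. This shows that $s$ is a non-negative measure, so $V$ is a
supersolution. As $z$ is continuous, $V'$ is locally of bounded variation on
$(0,\infty)$ and has no upward jump.

\noindent 2. Suppose $V'(x_0-)>1$, and let $I=(x_0-\delta,x_0+\delta)$. Let
$\psi\ge0$ be the continuous solution of
\[
D\psi''+c\psi'-(\lambda+q)\psi=-s\ \text{ on }I,\qquad\psi=0\ \text{ off }I .
\]
On $I$, the derivative of $V-\psi$ differs by $O(\delta)$ from its mean value,
and this mean value tends to $(V'(x_0-)+V'(x_0+))/2>1$. Hence $(V-\psi)'\ge1$
for small $\delta$. Subtracting $\psi$ lowers the integral term in (\ref{gen})
and creates only concave corners at the ends of $I$. So $V-\psi$ is a
supersolution. Lemma~\ref{lem:super} gives $\psi=0$, that is, $s=0$ on $I$.

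If $V'(x_0-)=1$, then $V'(x_0+)=1$. Consequently $u$ is continuous on
$(0,\infty)$, and $Du'+cu=z$ on $\{u>0\}$. Thus $u$ is Lipschitz on bounded
intervals.

\noindent 3. We have $z(x)\ge qx-c$. At the right endpoint of a bounded component
of $\{u>0\}$ we have $z\le0$, so such a component lies in $[0,c/q]$. On an
unbounded component $u$ would tend to infinity, whereas $V(x)-x$ is bounded.\fin

Let $\varphi$ be a locally Lipschitz supersolution; if $\sigma>0$, assume also
that $\varphi(0)=0$ and $u$ is Lipschitz. Consider a band strategy (with finitely
many bands if $\sigma>0$) such that $u=0$ a.e.\ on $B$. Each lump sum then lowers
$\varphi(U)$ by exactly the amount paid, and so does the reflection if $\sigma>0$.
It\^o's formula yields
\begin{equation}\label{loss}
\varphi(x)-J_L(x)=\mathbb E\int_0^\tau e^{-qt}\big(s\un_C+z\un_A\big)(U_t)\,dt .
\end{equation}
If $\sigma>0$, the surplus spends no time in $A$ and the second term is absent.

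From now on $u,z,s$ refer to $V$, unless another function is specified. We say
that $x_0$ is \emph{regular on the right} if on some interval $(x_0,x_0+\delta)$
either $u=0$ a.e.\ or $u>0$ a.e. Regularity on the left is defined likewise.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item[(i)] If every $x_0\ge0$ is regular on the right and every $x_0>0$ is regular
on the left, then $N<\infty$.
\item[(ii)] Let $I_1<I_1'<\dots<I_m<I_m'$ be disjoint intervals. Suppose that
$\{s>0\}\cap I_j$ and $\{u>0\}\cap I'_j$ have positive measure for each $j$. Then
$N\ge m$.
\end{enumerate}
\end{lem}

\pf{Lemma~\ref{lem:count}}
(i) By compactness there are finitely many maximal intervals $(a_i,b_i)$ on which
$u=0$ a.e., the last one being unbounded. Elsewhere $u>0$ a.e., hence $s=0$ a.e.
If $\sigma=0$, then (\ref{part}) shows that $a_i$ can lie neither in $B$ nor in
$C$, so $z(a_i)=0$. By (\ref{loss}), the strategy with these levels is optimal.

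(ii) Let an $n$-band strategy be optimal, with paying set $B$. Then $V=J_L$ has
slope $1$ on $B$, and (\ref{loss}), used for all $x$, gives $s=0$ a.e.\ off $B$. So
each $I_j$ meets $B$, and no $I_j'$ is contained in $B$. Hence $n\ge m$.\fin

%=====================================================================
\section{Models with infinitely many bands}\label{sec:inf}

In this section $c=1$, and the claim density has the form
\begin{equation}\label{dens}
f(x)=\lambda^{-1}e^{-x}\big(1+r(x)\big),\qquad r\ \text{ with compact support}.
\end{equation}

\begin{thm}\label{thm:all}
Let $\sigma=0$, let $(A,B,C)$ be any band partition and let $\eta>0$. There are
$q,\lambda>0$ and a density (\ref{dens}), with $\sup|r|<\eta$ and
$\lambda\mathbb E(Y_1)<1$, for which $(A,B,C)$ is the optimal partition. If $C$ is
open in $[0,\infty)$, then $r$ may be taken $C^\infty$, with $\|r\|_{C^m}<\eta$ for
any given $m$.
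\end{thm}

\begin{thm}\label{thm:inf}
Let $\sigma\ge0$, $m\in\mathbb N$ and $\eta>0$. There are $q,\lambda>0$ and a
$C^\infty$ density (\ref{dens}), with $\|r\|_{C^m}<\eta$ and
$\lambda\mathbb E(Y_1)<1$, for which $N=\infty$.
\end{thm}

\begin{rem}{\rm
\begin{enumerate}
\item By Theorem~\ref{thm:all}, the set of barriers can be any non-empty compact
set, for instance a Cantor set of positive measure.
\item In Theorem~\ref{thm:inf} we have $(-1)^jf^{(j)}>0$ for all $j\le m$, once
$\eta$ is small. So complete monotonicity, which gives $N=1$ by \cite{Lo}, cannot be
weakened to monotonicity of a finite order, even to obtain $N<\infty$.
\item The rate $q$ is part of the construction, and tends to $0$ with $\eta$.
\end{enumerate}}
\end{rem}

We write $k_0(x)=e^{-x}$. We fix a smooth function $\Theta$, equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$, and strictly increasing in between. Given
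$b\ge0$, $q>0$ and a Lipschitz function $h$ on $[0,b+2]$, we shall take
\begin{equation}\label{defk}
k:=k_0+\chi h+j,\qquad \chi(x):=1-\Theta(x-b-1),\qquad j(x):=q\,\Theta(x-b).
\end{equation}
Then $k(\infty)=q$ and $-k'=e^{-x}(1+r)$, with $r=-e^x(\chi h+j)'$. If $|r|<1$,
then $k=q+\lambda(1-F)$ for $\lambda=k(0)-q$ and the density (\ref{dens}). Moreover
\begin{equation}\label{load}
\lambda\mathbb E(Y_1)=\int_0^\infty(k-q)\le1+\int\chi|h|-q\int_0^1(1-\Theta).
\end{equation}

\pf{Theorem~\ref{thm:all}}
{\bf Step 1: the candidate.} Let $b=\max A$. Let $z_1\ge0$ be a smooth function
on $[0,\infty)$ with zero set $A\cup[b,\infty)$, vanishing there to infinite order.
For $0<\varepsilon<1$ we set
\[
u:=\varepsilon z_1\un_C,\qquad \varphi(x):=1+x+\int_0^xu(y)\,dy .
\]
If $C$ is open, it is a union of components of $\{z_1>0\}$, and $u$ is smooth.

\noindent{\bf Step 2: the claim law.} Let $h$ be the solution on $[0,b+2]$ of
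\begin{equation}\label{volt}
h+h*(1+u)=g,\qquad g:=\varepsilon z_1-k_0*u .
\end{equation}
We have $h=g-g*R$, where the resolvent $R$ of the kernel $1+u$ is bounded uniformly
in $\varepsilon$. Since $g$ and $g'$ are $O(\varepsilon)$, so are $h$ and $h'$. If $u$
is smooth, then $R$ is smooth and $h=O(\varepsilon)$ in every $C^m$.

We define $k$ by (\ref{defk}). Choosing first $q$ and then $\varepsilon/q$ small, we
obtain the required bound on $r$, and $\lambda\mathbb E(Y_1)<1$ by (\ref{load}).

\noindent{\bf Step 3: verification.} The function associated with $\varphi$ in
(\ref{uzs}) is $z=k+k*(1+u)-1$. Since $k_0+k_0*1=1$, equation (\ref{volt}) gives
\[
z=\varepsilon z_1+j+j*(1+u)\quad\text{on }[0,b+1].
\]
On $[b+1,\infty)$ we have $z\ge q-O(\varepsilon)>0$. Hence $z\ge0$, $\{z=0\}=A$, and
$s=z-u$ equals $0$ on $C$ and $z$ elsewhere. So $\varphi$ is a supersolution and
$\varphi\ge V$. By (\ref{loss}), the strategy $(A,B,C)$ has value $\varphi$. Thus
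$V=\varphi$, and (\ref{part}) holds for the given partition.\fin

\pf{Theorem~\ref{thm:inf}}
Let $t_i=2-2^{-i}$, $i\ge0$. We choose smooth functions $s_1,u_1\ge0$ with
\[
\{s_1>0\}=\bigcup_i(t_{2i},t_{2i+1}),\qquad\{u_1>0\}=\bigcup_i(t_{2i+1},t_{2i+2}).
\]
If $\sigma=0$, we apply Theorem~\ref{thm:all} with $B=\{s_1>0\}\cup(2,\infty)$,
$C=\{u_1>0\}$, $z_1=s_1+u_1$, and conclude by Lemma~\ref{lem:count}(ii). Assume now
$\sigma>0$.

\noindent{\bf Step 1: the candidate.} Let $\rho=1+1/D$ and
$p(x)=1+(\rho-1)e^{-\rho x}$. A direct calculation gives
\begin{equation}\label{base}
k_0*p=Dp'+p=1-e^{-\rho x}.
\end{equation}
For $T\ge4$ we set $b=T+2$, $\varepsilon=e^{-\rho T}$, $q=e^{-(1+\rho)T/2}$. We define
$\varphi$ by $\varphi(0)=0$ and
\[
\varphi'(x)=1+(\rho-1)e^{-\rho x}\big(1-\Theta(x-T)\big)+\varepsilon u_1(x-T).
\]
Then $w:=\varphi'-p$ vanishes on $[0,T]$ and is $O(\varepsilon)$ in every $C^m$. Here
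and below the constants do not depend on $T$.

\noindent{\bf Step 2: the claim law.} Let $h$ be the solution on $[0,T+4]$ of
\begin{equation}\label{volt2}
h*p=g,\qquad g:=Dw'+w-k_0*w+\varepsilon s_1(\cdot-T).
\end{equation}
As $g=0$ on $[0,T]$, this amounts to $h=0$ on $[0,T]$ and $\rho h+h*p'=g'$ on
$[T,T+4]$. So $h$ is smooth and $O(\varepsilon)$ in every $C^m$. We define $k$ by
(\ref{defk}). Since $e^Tq\to0$ and $\varepsilon/q\to0$, we have $\|r\|_{C^m}<\eta$ and
$\lambda\m athbb E(Y_1)<1$ for large $T$.

\noindent{\bf Step 3: verification.} Note that $h*w=0$ on $[0,T+4]$. From
(\ref{base}) and (\ref{volt2}), the function $s=k*\varphi'-D\varphi''-\varphi'$ satisfies
\[
s=\varepsilon s_1(\cdot-T)+j*\varphi'\quad\text{on }[0,b+1].
\]
On $[b+1,\infty)$ we have $s\ge q\int_0^1\Theta-O(\varepsilon)>0$. So $\varphi\ge V$.

Consider the $n$-band strategy with $a_i=T+t_{2i-2}$ for $i\le n$ and $b_i=T+t_{2i-1}$
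for $i<n$. Started at $x\le a_n$, the surplus never exceeds $a_n$. Below $a_n$ we have
$u=0$ on the paying set and $s=0$ off it. By (\ref{loss}) the strategy has value
$\varphi(x)$. Hence $V=\varphi$ on $[0,b)$. The same holds on $[b,\infty)$, since
$V'\ge1=\varphi'$ there. Lemma~\ref{lem:count}(ii) gives $N=\infty$.\fin

%=====================================================================
\section{Finiteness of the number of bands}\label{sec:fin}

Let $M=(M_n)$ be a log-convex sequence with $M_0=1$ and $M_n\ge n!$. For an open
interval $I$, the Denjoy--Carleman class $C^M(I)$ consists of the smooth functions
satisfying $|f^{(n)}|\le K^{n+1}M_n$ on each compact subset, for some $K$ depending on
$f$ and on the subset. It is \emph{quasi-analytic} if $\sum M_{n-1}/M_n=\infty$. In that
case a non-zero element has no zero of infinite order (\cite{Ho}, Theorem 1.3.8).

A function on a closed interval is \emph{piecewise analytic} if, between the points of
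a locally finite subdivision, it coincides with functions analytic on the closed pieces.
This property is preserved by convolution.

\begin{thm}\label{thm:fin}
Suppose that $F$ satisfies one of the following conditions.
\begin{enumerate}
\item[(H1)] $F$ has a density which is the restriction of an element of a
quasi-analytic class $C^M(I)$, where $I\supset[0,\infty)$.
\item[(H2)] $F$ is piecewise analytic on $[0,\infty)$; atoms are allowed.
\item[(H3)] $F$ is analytic on $(0,\infty)$ and has a bounded holomorphic extension to
a half-disc $\{{\rm Re}\,\xi>0,\ |\xi|<\delta_0\}$. As $x\to0$, either
$F(x)\sim\kappa x^\alpha$ with $\kappa>0$, $\alpha\notin\mathbb N$, or $F(x)=o(x^n)$ for
all $n$.
\end{enumerate}
Then $N<\infty$ for all values of $\sigma$, $c$, $\lambda$ and $q$.
\end{thm}

\begin{rem}{\rm
\begin{enumerate}
\item (H2) holds for phase-type and matrix-exponential laws, for Pareto, uniform,
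lattice and empirical laws, and for their truncations and finite mixtures.
\item (H3) holds in the following cases.
\begin{itemize}
\item[a)] Gamma and Weibull laws with non-integer shape. Integer shapes fall
under (H2).
\item[b)] Lognormal laws. Indeed $\log\xi$ stays in a horizontal strip, on which the
Gaussian distribution function is bounded.
\item[c)] Inverse Gaussian laws. Here $F(\xi)$ is a multiple of
$\int_{1/\xi}^{\infty}y^{-1/2}e^{-\beta_1y-\beta_2/y}dy$, with $\beta_1,\beta_2>0$.
Integrating along a horizontal ray shows that it is bounded on the unit half-disc.
\end{itemize}
\item We do not treat every law which is analytic on $(0,\infty)$, nor L\'evy measures
of infinite mass.
\end{enumerate}}
\end{rem}

The proof rests on two lemmas. In both, $\zeta$ and $w$ are bounded measurable
functions on $(0,\delta)$ such that
\begin{equation}\label{dom}
|w(t)|\le K\sup_{0<y\le t}|\zeta(y)|\quad\text{for a.e. }t .
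\end{equation}

\begin{lem}\label{lem:gron}
Suppose that $|\zeta(t)-G(t)|\le K\int_0^t|w|$. If $G=0$ near $0$, then $\zeta=0$ near
$0$. If $|G(t)|\sim g(t)$ as $t\to0$, where $g$ is positive and non-decreasing, then
$\zeta$ has no zero near $0$.
\end{lem}

\pf{Lemma~\ref{lem:gron}}
For $t\le1/(2K^2)$ we have $\sup_{(0,t]}|\zeta|\le2\sup_{(0,t]}|G|$. Therefore
$|\zeta(t)-G(t)|\le2K^2t\sup_{(0,t]}|G|$, which is $0$ in the first case and
$o(g(t))$ in the second.\fin

\begin{lem}\label{lem:carl}
Let $k$ be holomorphic and bounded by $K$ on $\{{\rm Re}\,\xi>0,\ |\xi|<2\delta\}$, where
$8K^2\delta\le1$. Let $G$ be bounded on $(0,\delta)$ and equal near $0$ to a convergent
power series. Suppose that
\begin{equation}\label{back}
\zeta(t)=G(t)+\int_t^\delta k(y-t)\,w(y)\,dy,\qquad0<t<\delta .
\end{equation}
If the zeros of $\zeta$ accumulate at $0$, then $\zeta=0$ near $0$.
\end{lem}

\pf{Lemma~\ref{lem:carl}}
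1. Let $G_m$ be $G$ minus its Taylor polynomial of degree $m$. Choose $t_*>0$ such that
the series of $G$ converges absolutely at $2t_*$ and represents $G$ on $(0,2t_*)$.
Treating $t\le t_*$ and $t>t_*$ separately, we get
\begin{equation}\label{Gm}
|G_m(t)|\le K_1(t/t_*)^{m+1},\qquad0<t<\delta,
\end{equation}
with $K_1$ independent of $m$.

\noindent 2. For $0<y<\delta$, the disc of centre $y$ and radius $y$ lies in the
half-disc. By Parseval's identity,
\[
k(y-t)=\sum_{n\ge0}\gamma_n(y)(t/y)^n\quad(|t|<y),\qquad\sum_n|\gamma_n(y)|^2\le K^2 .
\]
The Cauchy--Schwarz inequality then gives, for every $m$,
\begin{align}
\Big|\sum_{n\le m}\gamma_n(y)(t/y)^n\Big|&\le K(t/y)^m(1-y^2/t^2)^{-1/2},
&&y<t,\label{cs1}\\
\Big|\sum_{n>m}\gamma_n(y)(t/y)^n\Big|&\le K(t/y)^{m+1}(1-t/y)^{-1/2},
&&y>t.\label{cs2}
\end{align}

\noindent 3. For $\nu\in\{0,\frac12,1,\frac32,\dots\}$ let
$S_\nu=\sup_{0<t<\delta}t^{-\nu}|\zeta(t)|$. We have $S_0<\infty$. Suppose
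$S_\nu<\infty$, and let $m=\lfloor\nu\rfloor$. By (\ref{dom}), $|w(y)|\le KS_\nu y^\nu$.
The integral in (\ref{back}) can therefore be written
\[
\sum_{n\le m}t^n\int_0^\delta\gamma_n(y)y^{-n}w(y)\,dy+E(t),
\]
where
\[
E(t)=\int_t^\delta\sum_{n>m}\gamma_n(y)(t/y)^nw(y)\,dy
-\int_0^t\sum_{n\le m}\gamma_n(y)(t/y)^nw(y)\,dy .
\]
Since $m\le\nu\le m+\frac12$, inequalities (\ref{cs1}) and (\ref{cs2}) yield
\begin{equation}\label{E}
|E(t)|\le K^2S_\nu t^\nu\Big(\int_t^\delta\sqrt{\frac t{y-t}}\,dy
+\int_0^t\frac{dy}{\sqrt{1-y^2/t^2}}\Big)\le4K^2S_\nu t^\nu\sqrt{t\delta}.
\end{equation}
Thus $\zeta=P+G_m+E$, where $P$ is a polynomial of degree at most $m$ and
$G_m+E=O(t^{\nu+1/2})$. If $P$ were not zero, $\zeta$ would have no zero near $0$. Hence
$\zeta=G_m+E$, and $S_{\nu+1/2}<\infty$. By induction, all the $S_\nu$ are finite.

\noindent 4. Taking $\nu=m$ in (\ref{Gm}) and (\ref{E}), we obtain
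$S_m\le K_1\delta t_*^{-m-1}+\frac12S_m$. So
$|\zeta(t)|\le2K_1(\delta/t_*)(t/t_*)^m$ for all $m$, and $\zeta=0$ on $(0,t_*)$.\fin

\pf{Theorem~\ref{thm:fin}}
We check the hypothesis of Lemma~\ref{lem:count}(i), in five steps. For $0\le x_1\le x$
we write
\begin{equation}\label{split}
z(x)=Z_{x_1}(x)+\int_{x_1}^xk(x-y)u(y)\,dy,
\end{equation}
where
\[
Z_{x_1}(x):=V(0)k(x)+\int_0^xk(y)\,dy-c+\int_0^{x_1}k(x-y)u(y)\,dy .
\]

\paragraph{Step 1: reduction to the zeros of $z$.}
Fix $x_0$ and a side, and put $\zeta(t)=z(x_0\pm t)$, $w(t)=u(x_0\pm t)$. If $\sigma>0$ and
$u(x_0)>0$, then $x_0$ is regular. We leave this case aside.

Then (\ref{dom}) holds. For $\sigma=0$ it follows from $0\le u\le z/c$. For $\sigma>0$ it
follows from $u(x_0)=0$, $D|u'|\le|z|+cu$ and Gronwall's lemma.

We claim that $x_0$ is regular on this side as soon as
\begin{equation}\label{alt}
\text{near $0$, either $\zeta=0$ or $\zeta$ has no zero.}
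\end{equation}
If $\sigma=0$, this follows from (\ref{part}), because $B$ meets each component of the
complement of $A$ in an initial subinterval. Let $\sigma>0$. Recall that $z$ is continuous,
that $Du'+cu=z$ on $\{u>0\}$, and that $z=s\ge0$ a.e.\ on $\{u=0\}$. On an interval where
$z\ge0$, a positive $u$ cannot return to $0$, so $\{u>0\}$ is a final subinterval. On an
open interval where $z<0$, a zero of $u$ would force $u=0$ to its right, which is impossible;
so $u>0$. The claim follows.

\paragraph{Step 2: the case (H1).}
The function $k$ extends to an element of $C^M(I)$. With this extension, $Z_{x_0}$ is of
class $C^M$ near $x_0$, and (\ref{split}) with $x_1=x_0$ holds on both sides of $x_0$. The
function $G(t)=Z_{x_0}(x_0\pm t)$ is zero or equivalent to a non-zero monomial.
Lemma~\ref{lem:gron} gives (\ref{alt}).

\paragraph{Step 3: the case (H2).}
Let $x_0$ be the supremum of the $x\ge0$ such that $u$ is a.e.\ equal to a piecewise analytic
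function on $[0,x]$. It is enough to show that $x_0=\infty$. Suppose not.

Choose $\delta$ such that $k$ coincides on $[0,2\delta]$ with a function $k^\circ$ analytic on
$[-2\delta,2\delta]$, and let $x_1=\max(0,x_0-\delta)$. For $|x-x_0|<\delta$, $x\ge0$,
\[
z(x)=Z(x)+\int_{x_0}^xk^\circ(x-y)u(y)\,dy,\qquad
Z(x):=Z_{x_1}(x)+\int_{x_1}^{x_0}k^\circ(x-y)u(y)\,dy .
\]
The first term of $Z$ is piecewise analytic and the second is analytic. So
Lemma~\ref{lem:gron} gives (\ref{alt}), and $x_0$ is regular. On each side of $x_0$, either
$u=0$ or
\[
Du'(x)+cu(x)=Z(x)+\int_{x_0}^xk^\circ(x-y)u(y)\,dy .
\]
The data of this linear equation extend holomorphically to a disc centred at $x_0$. By Picard
iteration, so does its solution. Hence $u$ is piecewise analytic beyond $x_0$, a contradiction.

\paragraph{Step 4: the case (H3), left side.}
Let $x_0>0$ and $x_1=x_0-\delta$ with $\delta$ small. Then (\ref{split}) is (\ref{back}) with
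$G(t)=Z_{x_1}(x_0-t)$. This function is bounded, and it is analytic near $0$ because $k$ is
analytic on $(0,\infty)$. Lemma~\ref{lem:carl} gives (\ref{alt}).

\paragraph{Step 5: the case (H3), right side.}
We first show that for small $t>0$
\begin{equation}\label{fwd}
\zeta(t)=H(t)+\Phi(t)+\int_0^tk(t-y)w(y)\,dy,
\end{equation}
where $H$ is analytic at $0$ and $\Phi$ is explicit. Recall that $k=\lambda+q-\lambda F$. If
$x_0=0$, then (\ref{fwd}) holds with $\Phi(t)=-\lambda\big(V(0)F(t)+\int_0^tF\big)$.

Let $x_0>0$. By Step 4 there is $x_1<x_0$ such that, on $(x_1,x_0)$, either $u=0$ or
$Du'+cu=z$. For small $\theta$, $k$ is bounded and holomorphic on
$\{0<{\rm Re}\,\xi<x_0+1,\ |{\rm Im}\,\xi|<\theta\}$. So $Z_{x_1}$ is bounded and holomorphic on
\[
Q=\{x_1<{\rm Re}\,\xi<x_0+1,\ |{\rm Im}\,\xi|<\theta\}.
\]
Picard iteration in (\ref{split}), with integrals along segments issued from $x_1$, shows that the
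restrictions of $u$ and $z$ to $(x_1,x_0)$ have holomorphic extensions $\tilde u$ and $\tilde z$ to
$Q$, still related by (\ref{split}). Subtracting the two relations, we get
\[
z(x_0+t)=\tilde z(x_0+t)+\int_0^tk(t-y)(u-\tilde u)(x_0+y)\,dy .
\]
This is (\ref{fwd}) with $\Phi(t)=\lambda\int_0^tF(t-y)\tilde u(x_0+y)\,dy$.

Now $F$ is non-decreasing and positive on $(0,\infty)$, and $\tilde u(x_0+y)$ is zero or equivalent
to a non-zero monomial. So in all cases one of the following holds near $0$:
\begin{itemize}
\item[a)] $\Phi=0$;
\item[b)] $\Phi$ is equivalent to a non-zero multiple of a non-integer power of $t$;
\item[c)] $|\Phi|$ is positive, non-decreasing and $o(t^n)$ for all $n$.
\end{itemize}
The leading terms of $H$ and $\Phi$ cannot cancel. Therefore $G=H+\Phi$ satisfies one of the two
hypotheses of Lemma~\ref{lem:gron}, and (\ref{alt}) holds.\fin

%=====================================================================
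\section{Sharpness of Theorem~\ref{thm:fin}}\label{sec:sharp}

\begin{thm}\label{thm:dc}
Fix $\sigma\ge0$ and $M$. Then $N<\infty$ for every model whose claim density is the restriction of
an element of $C^M(\mathbb R)$ if and only if this class is quasi-analytic.
\end{thm}

\pf{Theorem~\ref{thm:dc}}
Sufficiency is the case (H1). Suppose $\sum M_{n-1}/M_n<\infty$. Let $\mathcal E$ be the algebra of
functions whose derivatives of order at most $3$ belong to $C^M$. By \cite{Ho}, Theorem 1.3.5, each
interval carries a non-zero smooth $\psi\ge0$ with $\sup_n\|\psi^{(n+3)}\|_\infty/M_n<\infty$. Summing
small multiples of translates of such functions, we see that every bounded open set is the positivity
set of a non-negative element of $\mathcal E$. So we may take $\Theta,s_1,u_1\in\mathcal E$ in the
proof of Theorem~\ref{thm:inf}.

The function $g$ of (\ref{volt}) or (\ref{volt2}) then vanishes near $0$, and $g,g',g''\in C^M$. We have
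$h=g-g*R$ in the first case and $\rho h=g'-g'*R$ in the second, with $R$ bounded. All derivatives can be
put on $g$, so $h,h'\in C^M$. Hence the density $-k'/\lambda$ is of class $C^M$. It equals
$e^{-x}/\lambda$ near $0$, so it extends to $\mathbb R$.\fin

Our last result concerns an explicit family. For $\omega\ge2$ and $\eta=\omega^{-2}$, let
\begin{equation}\label{fam}
\sigma=0,\quad q=\eta,\quad\lambda=1+\eta,\quad c=1+\frac{5\eta}2,\quad
1-F(x)=e^{-x}\,\frac{1+\eta\cos\omega x}{1+\eta}.
\end{equation}
The claim density is positive, its Laplace transform is rational with the three poles $-1$ and
$-1\pm i\omega$, and $\lambda\mathbb E(Y_1)<c$. By Theorem~\ref{thm:fin}, $N$ is finite.

\begin{thm}\label{thm:three}
There is an absolute constant $K$ such that $N\ge\omega/K$ in the model (\ref{fam}).
\end{thm}

\pf{Theorem~\ref{thm:three}}
We may assume that $\omega$ is large. All implied constants are absolute. Let $(A,B,C)$ be the optimal
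partition, $v=V(0)$ and $I=k_0*u\ge0$.

\noindent{\bf Step 1: a priori bounds.} By (\ref{uzs}),
\begin{equation}\label{zfam}
z(x)=(v-1)e^{-x}+I(x)+\eta\Big(V(x)-\frac52+ve^{-x}\cos\omega x+E(x)\Big),
\qquad|E|\le\frac2\omega+I .
\end{equation}
Since $z(0)=(1+2\eta)v-c\ge0$, we have $v\ge1$ and $V(x)\ge1+x$. It follows that
\[
z(x)\ge(1-\eta)(v-1)e^{-x}+\eta\big(x-\tfrac72\big).
\]
As $z$ vanishes on $A\ne\emptyset$, we get $A\subset[0,\frac72]$ and $v=1+O(\eta)$. From (\ref{zfam}),
$u\le z/c$ and Gronwall's lemma, $z$ and $u$ are $O(\eta)$ on $[0,5]$.

\noindent{\bf Step 2: a lower envelope of $z/\eta$.} On $[0,5]$ let
\[
\mu(x):=\eta^{-1}\big((v-1)e^{-x}+I(x)\big)+x-\tfrac32-e^{-x}.
\]
Then
\begin{equation}\label{mu}
z/\eta=\mu+e^{-x}(1+\cos\omega x)+O(1/\omega),\qquad\mu'=-\mu+x-\tfrac12+u/\eta .
\end{equation}
In particular $\mu'=O(1)$. Using $z\ge0$ at the points where $\cos\omega x=-1$, we obtain
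\begin{equation}\label{mub}
\mu\ge-O(1/\omega)\ \text{ on }[0,5],\qquad\mu\le O(1/\omega)\ \text{ on }A .
\end{equation}

\noindent{\bf Step 3: all the bands are short.} Off $B$ we have $u=z/c$, so by (\ref{mu})
\[
\mu'=x-\tfrac12+e^{-x}+e^{-x}\cos\omega x+O(1/\omega).
\]
Since $x+e^{-x}\ge1$, $\mu$ increases by at least $\ell/2-O(1/\omega)$ along a component of the complement
of $B$ of length $\ell$. Such a component ends in $A$, so (\ref{mub}) gives $\ell=O(1/\omega)$.

On a subinterval of $[0,\frac14]$ where $u=0$ a.e., we have $\mu'\le-\frac14+O(1/\omega)$. Each component
of $B$ starts in $A$, so by (\ref{mub}) its intersection with $[0,\frac14]$ has length $O(1/\omega)$. Every
point of $[0,\frac14]$ is thus within $O(1/\omega)$ of $A$, and $\mu=O(1/\omega)$ on $[0,\frac14]$.
Consequently every subinterval of $[0,\frac14]$ where $u=0$ a.e.\ has length $O(1/\omega)$.

We have shown that, for some $K_1$, each subinterval of $[0,\frac14]$ of length $K_1/\omega$ meets both $B$
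and $\{u>0\}$ in sets of positive measure. On $B$ we have $s=z>0$ a.e. Lemma~\ref{lem:count}(ii) completes
the proof.\fin

\end{document}
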